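\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\aut}{\operatorname{Aut}}

\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}

\begin{document}

\title{A family of non-trivial units for groups of $I$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed formula for non-trivial units in group algebras of
torsion-free abelian-by-finite groups is given. It is valid over every
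field of positive characteristic and over $\C$, and it applies to groups
that do not contain the Promislow group. Over these fields, the unit
conjecture holds for the structure groups of all indecomposable
involutive solutions of the Yang-Baxter equation of cardinality $N$ if
and only if $N$ is square-free. For an indecomposable solution of
cardinality $p^2$, with $p$ prime, it holds if and only if the solution
is a multipermutation solution. Furthermore, it holds for all Bieberbach
groups with holonomy group $H$ if and only if the Sylow subgroups of $H$
are cyclic.
\end{abstract}

\section{Introduction}

The Yang-Baxter equation comes from the work of Yang \cite{Yang} and
Baxter \cite{Baxter} on exactly solvable models. Drinfeld
\cite{Drinfeld} drew attention to the solutions that permute a basis,
and these have turned out to be a rich source of groups and rings.

In this paper, a \emph{solution of the YBE} is a pair $(X,r)$, where $X$
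is a finite non-empty set and $r\colon X^2\to X^2$,
$r(z,w)=(\sigma_z(w),\gamma_w(z))$, is a map such that $r^2=\id$, all
the $\sigma_z$ and $\gamma_w$ are bijective, and
$$
(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r).
$$
Two groups are attached to it \cite{ESS}: the structure group
$$
G(X,r)=\langle X\mid zw=\sigma_z(w)\gamma_w(z)\text{ for all }z,w\in X\rangle
$$
and the permutation group
$\GG(X,r)=\langle\sigma_z : z\in X\rangle\leq\sym_X$. The solution is
\emph{indecomposable} if $\GG(X,r)$ is transitive. Identifying $z$ with
$w$ whenever $\sigma_z=\sigma_w$ gives a new solution, and $(X,r)$ is a
\emph{multipermutation solution} if repeating this operation leads to a
single point.

The groups $G(X,r)$ are known as groups of $I$-type. Ced\'o, Jespers and
del R\'{\i}o \cite{CJR} proposed to study them by fixing the permutation
group. In this direction, Bachiller and Ced\'o \cite{BC} built infinite
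families of solutions with the same permutation group. The group
$\GG(X,r)$ is also a left brace in the sense of Rump \cite{Rump2}, and
Bachiller, Ced\'o and Jespers \cite{BCJ} later described all the
solutions with a given brace. One would now like to read the properties
of $G(X,r)$ from this finite brace.

Groups of $I$-type are torsion-free and abelian-by-finite \cite{GIVdB},
so they are natural test cases for the unit conjecture of Higman and
Kaplansky. For a field $K$ and a torsion-free group $G$, this is the
statement that every unit of $K[G]$ is \emph{trivial}, that is, a scalar
multiple of an element of $G$. The following question is discussed in
\cite{Dietzel,GI2,Vendramin}.
\bigskip

\noindent{\bf Problem.} {\em For which solutions $(X,r)$ of the YBE does
$K[G(X,r)]$ have only trivial units?}
\bigskip

Multipermutation solutions have this property, because their structure
groups are poly-$\Z$ \cite{JO1}. The results in the other direction come
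from the Promislow group
$$
P=\langle a,b\mid ba^2b^{-1}=a^{-2},\ ab^2a^{-1}=b^{-2}\rangle ,
$$
which embeds in some groups of $I$-type \cite[Example~8.2.14]{JO2}.
Non-trivial units of $K[P]$ were found by Gardam in characteristic $2$
\cite{Gardam1}, by Murray in every positive characteristic \cite{Murray},
and by Gardam over $\C$ \cite{Gardam2}. Very recently they have also been
found in $\Z[P]$; see O'Neill and Astra \cite{OA} and Bartholdi and
Mikhailov \cite{BM}. In the literature that we know, every
abelian-by-finite counterexample to the unit conjecture contains $P$.
Acri, Lutowski and Vendramin \cite{ALV} found eight solutions of
cardinality $8$ that are not multipermutation solutions and whose
structure groups do not contain $P$. Dietzel \cite{Dietzel} asked whether
their group algebras have non-trivial units and, if so, for an explicit
description.

Our aim is to give a construction of non-trivial units that does not
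depend on $P$. We show that two elements $a,b$ satisfying
$(a^kb)^k=b^k$ and $(b^ka)^k=a^k$, for a suitable $k$, are enough. For
$k=2$ these are the relations of $P$. Call a field \emph{admissible} if it
has positive characteristic or contains all the roots of unity of
$2$-power order. For every admissible field $K$ we prove the following.
\begin{enumerate}
\item $K[G(X,r)]$ has non-trivial units whenever the left brace
$\GG=\GG(X,r)$ has a multiplicative subgroup $H\neq1$ that is a product of
two cyclic subgroups and satisfies $H\subseteq H*\GG$
(Theorem~\ref{brace}). This answers Dietzel's question over $K$
(Proposition~\ref{eight}).
\item If $(X,r)$ is indecomposable of cardinality $p^2$, with $p$ prime,
then $K[G(X,r)]$ has only trivial units if and only if $(X,r)$ is a
multipermutation solution (Theorem~\ref{psquare}).
\item The unit conjecture holds over $K$ for the structure groups of all
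indecomposable solutions of cardinality $N$ if and only if $N$ is
square-free (Theorem~\ref{sizes}).
\item A Bieberbach group with metacyclic holonomy group satisfies the unit
conjecture over $K$ if and only if it is poly-$\Z$
(Theorem~\ref{metacyclic}).
\item The unit conjecture holds over $K$ for all Bieberbach groups with
holonomy group $H$ if and only if all the Sylow subgroups of $H$ are
cyclic (Theorem~\ref{holonomy}).
\end{enumerate}
The last statement strengthens the theorem of Kionke and Raimbault
\cite{KR} that the same groups $H$ are the ones that force a Bieberbach
group to be diffuse.

We do not solve the Problem completely. It remains open whether every
solution that is not a multipermutation solution gives non-trivial
units, and our formula does not apply over $\mathbb{Q}$.

Section~\ref{prelim} collects the known results that we use. The units
are constructed in Section~\ref{units}. Section~\ref{solutions} applies
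the construction to solutions of the YBE, and Section~\ref{bieberbach}
applies it to general Bieberbach groups.

\section{Preliminaries about braces and Bieberbach groups}\label{prelim}

A general reference for braces is \cite{CJO}.

\begin{definition}
{\rm A \emph{left brace} is an abelian group $(B,+)$ with a second group
operation, written multiplicatively, such that $a(b+c)+a=ab+ac$ for all
$a,b,c\in B$.}
\end{definition}

The formula $\lambda_a(b)=ab-a$ defines a homomorphism
$\lambda\colon(B,\cdot)\to\aut(B,+)$. For a subset $H$ of $B$, we denote
by $H*B$ the additive subgroup generated by the elements
$\lambda_h(b)-b$, with $h\in H$ and $b\in B$. Put $B^{(1)}=B$ and
$B^{(i+1)}=B^{(i)}*B$. This is a descending chain of ideals of $B$
\cite{Rump2}. In particular, its terms are normal subgroups of
$(B,\cdot)$.

\begin{proposition}\label{structure}
Let $(X,r)$ be a solution of the YBE, $G=G(X,r)$ and $\GG=\GG(X,r)$.
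\begin{itemize}
\item[(i)] $G$ is the multiplicative group of a left brace whose additive
group is free abelian with basis $X$, and $\lambda_z(w)=\sigma_z(w)$ for
all $z,w\in X$.
\item[(ii)] $\GG$ has a left brace structure for which
$\varphi\colon G\to\GG$, $\varphi(a)=\lambda_a|_X$, is a surjective
homomorphism of left braces.
\item[(iii)] $L=\ker\varphi$ is an abelian normal subgroup of finite index
in $G$. For $l\in L$ and $a\in G$, we have $la=l+a$ and
$ala^{-1}=\lambda_a(l)$.
\item[(iv)] $G$ is torsion-free.
\end{itemize}
\end{proposition}
\begin{proof}
See \cite{ESS,CJO} for (i)--(iii), and \cite{GIVdB} for (iv).
\end{proof}

\begin{theorem}\label{known}
Let $(X,r)$ be a solution of the YBE. The following are equivalent:
\begin{itemize}
\item[(i)] $(X,r)$ is a multipermutation solution.
\item[(ii)] $\GG(X,r)^{(i)}$ is trivial for some $i$.
\item[(iii)] $G(X,r)$ is poly-$\Z$.
\end{itemize}
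These conditions hold if $(X,r)$ is indecomposable and $|X|$ is
square-free.
\end{theorem}
\begin{proof}
See \cite[Theorem~5.15]{GI1} and \cite{JO1,BCV} for the equivalences. The
last assertion is the main theorem of \cite{CO2}.
\end{proof}

\begin{proposition}\label{higman}
If $G$ is poly-$\Z$ and $K$ is a field, then $K[G]$ has only trivial
units.
\end{proposition}
\begin{proof}
See \cite{Higman} or \cite[Section~13.1]{Passman}.
\end{proof}

A \emph{Bieberbach group} is a finitely generated torsion-free group $G$
with a self-centralizing abelian normal subgroup $L$ of finite index. The
quotient $G/L$ is its \emph{holonomy group}.

\begin{theorem}\label{flat}
\begin{itemize}
\item[(i)] Every non-cyclic finite group of prime power order is the
holonomy group of a Bieberbach group with finite abelianization.
\item[(ii)] A Bieberbach group whose holonomy group has only cyclic Sylow
subgroups is poly-$\Z$.
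\end{itemize}
\end{theorem}
\begin{proof}
Part (i) is a special case of the main theorem of \cite{HS}. For (ii), see
\cite[Theorems~3.3 and~3.5]{KR}.
\end{proof}

\section{A family of non-trivial units}\label{units}

Throughout this section, $G$ is a torsion-free group, $L$ is an abelian
normal subgroup of finite index in $G$, and $k$ is a positive integer.

\begin{definition}
{\rm A pair $(a,b)\neq(1,1)$ of elements of $G$ is \emph{$k$-linked} if
$$
a^k,b^k\in L,\qquad (a^kb)^k=b^k,\qquad (b^ka)^k=a^k.
$$}
\end{definition}

We will use the identity
\begin{equation}\label{power}
(lb)^k=\Big(\prod_{j=0}^{k-1}b^jlb^{-j}\Big)b^k\qquad(l\in L,\ b\in G).
\end{equation}

\begin{lemma}\label{basic}
Let $(a,b)$ be a $k$-linked pair, $x=a^k$ and $y=b^k$. Then
$(x^nb)^k=y$ and $(y^na)^k=x$ for all $n\in\Z$. Moreover, $ab\neq ba$, and
$\langle x,y\rangle$ is free abelian with basis $x,y$.
\end{lemma}
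\begin{proof}
Since $L$ is abelian, the product in (\ref{power}) is a multiplicative
function of $l$. It equals $1$ for $l=x$, hence also for $l=x^n$. This
gives $(x^nb)^k=y$, and the second equality is symmetric.

If $x^n$ commutes with $b$, then $y=(x^nb)^k=x^{nk}y$, and so $x^n=1$. In
particular, $b=1$ would imply $a=1$. Thus $b\neq1$ and, by symmetry,
$a\neq 1$. Hence $x$ and $y$ have infinite order, and $x^n$ does not
commute with $b$ if $n\neq0$. Therefore $ab\neq ba$ and
$\langle x\rangle\cap\langle y\rangle=1$.
\end{proof}

The next lemma is our source of linked pairs. The group $G/L$ acts on $L$
by conjugation. For a subgroup $H$ of $G/L$ and $l\in L$, we write
$N_H(l)=\prod_{h\in H}h(l)$.

\begin{lemma}\label{norm}
Let $a,b\in G$, not both trivial, with $a^k,b^k\in L$. Suppose that
$H=\langle aL\rangle\langle bL\rangle$ is a subgroup of $G/L$ and that
$N_H(a^k)=N_H(b^k)=1$. Then $(a,b)$ is $k$-linked.
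\end{lemma}
\begin{proof}
Put $s=aL$, $t=bL$ and $x=a^k$. Taking inverses, we see that also
$H=\langle t\rangle\langle s\rangle$. So the action of $(\Z/k\Z)^2$ on $H$
given by $(i,j)\cdot h=t^jhs^i$ is transitive, and every element of $H$
equals $t^js^i$ for exactly $k^2/|H|$ pairs $(i,j)$. As $s(x)=x$,
$$
\Big(\prod_{j=0}^{k-1}b^jxb^{-j}\Big)^k=\prod_{i,j}t^js^i(x)
=N_H(x)^{k^2/|H|}=1.
$$
Since $G$ is torsion-free, (\ref{power}) gives $(xb)^k=b^k$. The other
relation is symmetric.
\end{proof}

We say that a field $K$ is \emph{$k$-admissible} if it has positive
characteristic or contains an element $\mu$ with $\mu^{2k^2}=-1$. An
admissible field is $k$-admissible for every $k$: in characteristic zero,
if $k=2^em$ with $m$ odd, take $\mu$ of order $2^{2e+2}$. In particular,
for odd $k$ it is enough that $K$ contains $\sqrt{-1}$.

\begin{lemma}\label{polynomial}
Let $K$ be a $k$-admissible field. There exist $\mu,\nu\in K^\times$, a
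positive integer $n$ and a non-constant polynomial $\theta\in K[T]$ such
that
\begin{equation}\label{factor}
\mu-\nu T^n=\theta(T)(1-\mu^kT)(1-\nu^kT).
\end{equation}
\end{lemma}
\begin{proof}
In characteristic $p>0$, take $\mu=\nu=1$, $n=p^2$ and
$\theta=(1-T)^{n-2}$. In characteristic zero, take $\mu$ with
$\mu^{2k^2}=-1$, $\nu=\mu^{6k+1}$ and $n=6$. Then $\nu^k=-\mu^k$, and the
two distinct elements $\pm\mu^{-k}$ are roots of $\mu-\nu T^6$.
\end{proof}

We now come to the main construction. The unit is a commutator of two
elements of a localization of $K[G]$, chosen so that each one cancels the
denominators of the other. Writing units of $K[P]$ as products in a
localization goes back to Craven and Pappas \cite{CP}, and the Frobenius
map was used for $P$ by Murray \cite{Murray}. The inverses in
(\ref{U}) and (\ref{V}) below are instances of Jacobson's formula relating
$(1+cd)^{-1}$ and $(1+dc)^{-1}$.

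\begin{theorem}\label{main}
Let $(a,b)$ be a $k$-linked pair in $G$, $x=a^k$ and $y=b^k$. Let $K$ be a
$k$-admissible field, and let $\mu,\nu,n,\theta$ be as in
Lemma~\ref{polynomial}. Put $f(T)=\theta(T)(1-\mu^kT)$, $g(T)=1-\nu^kT$
and
\begin{align*}
\alpha&=\theta(x)\,a\sum_{i=0}^{k-1}(\mu a)^i,&
\alpha'&=a\sum_{i=0}^{k-1}(\nu y^na)^i,\\
\beta&=\theta(y)\,b\sum_{i=0}^{k-1}(\mu b)^i,&
\beta'&=b\sum_{i=0}^{k-1}(\nu x^nb)^i.
\end{align*}
Then, writing $f_x,f_y,g_x,g_y$ for $f(x),f(y),g(x),g(y)$, the element
\begin{equation}\label{unit}
W=1+f_y\alpha\beta'g_x-(f_x+f_y\alpha g_y)\,\beta\alpha'\,(g_y-f_x\beta'g_x)
\end{equation}
is a non-trivial unit of $K[G]$.
\end{theorem}

\begin{proof}
The ring $K[L]$ is a commutative domain and $K[G]$ is a free
$K[L]$-module. So the non-zero $G$-invariant elements of $K[L]$ are central
non-zero-divisors of $K[G]$. Inverting them, we obtain a ring
$Q\supseteq K[G]$. Every non-zero element of $K[L]$ is invertible in $Q$,
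because it divides the product of its finitely many conjugates.

Define
$$
A=a^{-1}-\mu,\quad A'=a^{-1}-\nu y^n,\quad
B=b^{-1}-\mu,\quad B'=b^{-1}-\nu x^n.
$$
By (\ref{factor}),
\begin{equation}\label{diff}
A'-A=f_yg_y,\qquad B'-B=f_xg_x.
\end{equation}
We will use freely that $x$ commutes with $y$, $A$ and $A'$, and that $y$
commutes with $B$ and $B'$.

We have $A'=(1-\nu y^na)a^{-1}$, and $(\nu y^na)^k=\nu^kx$ by
Lemma~\ref{basic}. Hence $A'\alpha'=\alpha'A'=g_x$. In the same way,
$A\alpha=\alpha A=f_x$, $B\beta=\beta B=f_y$ and $B'\beta'=\beta'B'=g_y$.
Therefore $A,A',B,B'$ are invertible in $Q$, and
\begin{equation}\label{cancel}
A^{-1}f_x=\alpha,\quad A'^{-1}g_x=\alpha',\quad
B^{-1}f_y=\beta,\quad B'^{-1}g_y=\beta'.
\end{equation}
By (\ref{diff}), $A^{-1}-A'^{-1}=A^{-1}g_yf_yA'^{-1}=A'^{-1}g_yf_yA^{-1}$,
and similarly for $B$ and $B'$. Thus we have two units of $Q$, with the
indicated inverses:
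\begin{align}
U&=1+f_yA^{-1}g_y,& U^{-1}&=1-f_yA'^{-1}g_y,\label{U}\\
V&=1+f_xB^{-1}g_x,& V^{-1}&=1-f_xB'^{-1}g_x.\label{V}
\end{align}
We shall show that
\begin{itemize}
\item[(a)] $W=UVU^{-1}V^{-1}$, and $W$ is a unit of $K[G]$;
\item[(b)] $W\neq1$;
\item[(c)] if $W$ is a trivial unit, then $W=1$.
\end{itemize}

From (\ref{cancel}) we get
\begin{equation}\label{three}
\begin{gathered}
Uf_x=f_x+f_y\alpha g_y,\qquad g_xU^{-1}=g_x-f_y\alpha'g_y,\\
g_yV^{-1}=g_y-f_x\beta'g_x,
\end{gathered}
\end{equation}
and from (\ref{diff}) we get
\begin{equation}\label{four}
B^{-1}g_xV^{-1}=B^{-1}(B'-g_xf_x)B'^{-1}g_x=B'^{-1}g_x.
\end{equation}
By (\ref{three}) and (\ref{cancel}),
\begin{align*}
UVU^{-1}&=1+(Uf_x)B^{-1}(g_xU^{-1})\\
&=1+(Uf_x)B^{-1}g_x-(Uf_x)\beta\alpha'g_y\\
&=V+f_y\alpha g_yB^{-1}g_x-(f_x+f_y\alpha g_y)\beta\alpha'g_y.
\end{align*}
Multiply on the right by $V^{-1}$. By (\ref{four}), the second summand
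becomes $f_y\alpha g_yB'^{-1}g_x=f_y\alpha\beta'g_x$. By (\ref{three}), the
third summand becomes the last term of (\ref{unit}). So
$UVU^{-1}V^{-1}=W\in K[G]$. Interchanging $a$ and $b$ preserves the
hypotheses and interchanges $U$ and $V$. Hence
$W^{-1}=VUV^{-1}U^{-1}$ also lies in $K[G]$, and (a) follows.

Next, $W=1$ if and only if the invertible elements $U-1$ and $V-1$ of $Q$
commute. We have
\begin{align*}
(U-1)^{-1}(V-1)^{-1}&=g_y^{-1}Af_y^{-1}g_x^{-1}Bf_x^{-1}
=(g_xg_y)^{-1}AB\,(f_xf_y)^{-1},\\
(V-1)^{-1}(U-1)^{-1}&=g_x^{-1}Bf_x^{-1}g_y^{-1}Af_y^{-1}
=(g_xg_y)^{-1}BA\,(f_xf_y)^{-1}.
\end{align*}
By Lemma~\ref{basic}, $AB-BA=a^{-1}b^{-1}-b^{-1}a^{-1}\neq0$. This proves
(b).

To prove (c), note that $f_y\alpha$ and $f_x\beta$ belong to
$\theta(x)\theta(y)K[G]$. By (\ref{unit}), so does $W-1$. Put
$M=\langle x,y\rangle$. By Lemma~\ref{basic}, $K[M]$ is the ring of Laurent
polynomials in $x$ and $y$. The projection $K[G]\to K[M]$ that deletes the
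terms outside $M$ is left $K[M]$-linear. So the projection $w$ of $W-1$ is
divisible by $\theta(x)\theta(y)$ in $K[M]$. Since $\theta$ is not constant
and $\theta(0)=\mu$, it has a root $\xi\neq0$ in an algebraic closure of
$K$. Then $w$ vanishes under the substitution $x=\xi$, and also under the
substitution $y=\xi$.

Suppose that $W=ch$, with $c\in K^\times$ and $h\in G$. If $h\notin M$,
then $w=-1$, which is impossible. So $h=x^iy^j$ and $w=cx^iy^j-1$. The
first substitution gives $j=0$, the second gives $i=0$, and then $c=1$.
This proves (c), and the theorem follows.
\end{proof}

\begin{remark}
{\rm For odd $k$ and $K=\C$, we may take $\mu=\sqrt{-1}$, $\nu=-\mu$, $n=6$
and $\theta=\mu(1-T^2+T^4)$. Then $W$ and $W^{-1}$ have coefficients in
the ring of Gaussian integers.}
\end{remark}

\section{Solutions with non-trivial units}\label{solutions}

Let $(X,r)$ be a solution of the YBE. We keep the notation $G$, $\GG$,
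$\varphi$ and $L$ of Proposition~\ref{structure}, and we identify $G/L$
with $\GG$. This group acts on $(G,+)$ by permuting the basis $X$.

For a subgroup $H$ of $\GG$, let $I_H$ be the additive subgroup of $G$
generated by the differences $z-w$, where $z,w\in X$ lie in the same
$H$-orbit. Since $\varphi$ is a surjective homomorphism of left braces,
\begin{equation}\label{star}
H*\GG=\varphi(I_H).
\end{equation}
In particular, $H*\GG$ depends only on the orbits of $H$.

\begin{theorem}\label{brace}
Suppose that $\GG$ has a subgroup
$H=\langle s\rangle\langle t\rangle\neq1$ such that $H\subseteq H*\GG$. Let
$k$ be a positive integer with $s^k=t^k=1$. Then $G(X,r)$ contains a
$k$-linked pair. Consequently, $K[G(X,r)]$ has non-trivial units for every
$k$-admissible field $K$.
\end{theorem}
\begin{proof}
By (\ref{star}), there exist $a,b\in I_H$ with $\varphi(a)=s$ and
$\varphi(b)=t$. We show that any such pair is $k$-linked. The elements $a$
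and $b$ are not both trivial, and $a^k,b^k\in L$. Since $I_H$ is
$H$-invariant,
$$
a^k=a+s(a)+\dots+s^{k-1}(a)\in I_H.
$$
The additive map $\sum_{h\in H}h$ vanishes on the generators of $I_H$. By
Proposition~\ref{structure}(iii), its restriction to $L$ is $N_H$. Hence
$N_H(a^k)=1$, and similarly $N_H(b^k)=1$. Now apply Lemma~\ref{norm} and
Theorem~\ref{main}.
\end{proof}

\begin{remark}
{\rm The hypothesis of Theorem~\ref{brace} involves only the left brace
$\GG$. So once it holds for one solution, it holds for each of the
infinitely many solutions with the same brace, which are described in
\cite{BCJ}.}
\end{remark}

The hypothesis is often easy to check on the permutations $\sigma_z$. Let
$$
D(X,r)=\{\sigma_{z_1}^{e_1}\cdots\sigma_{z_m}^{e_m} :
z_i\in X,\ e_i\in\Z,\ e_1+\dots+e_m=0\}.
$$
The sum of the coordinates in the basis $X$ is a homomorphism $G\to\Z$ for
both operations, because $ab=a+\lambda_a(b)$. Its kernel is additively
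generated by all the differences $z-w$, and $\varphi$ maps this kernel
onto $D(X,r)$. Thus
\begin{equation}\label{dis}
D(X,r)=\langle\sigma_z-\sigma_w : z,w\in X\rangle_+ ,
\end{equation}
where the subscript denotes generation as an additive group. By
(\ref{star}), $H*\GG=D(X,r)$ whenever $H$ is transitive, and we obtain the
following.

\begin{corollary}\label{transitive}
Let $K$ be an admissible field. If $|X|>1$ and $D(X,r)$ contains a
transitive subgroup that is a product of two cyclic subgroups, then
$K[G(X,r)]$ has non-trivial units.
\end{corollary}

The next result solves the Problem, over admissible fields, for
indecomposable solutions of cardinality $p^2$. These solutions were
classified in \cite{DPT}, but the proof does not need the classification.

\begin{theorem}\label{psquare}
Let $p$ be a prime, let $(X,r)$ be an indecomposable solution of the YBE
with $|X|=p^2$, and let $K$ be an admissible field. Then $K[G(X,r)]$ has
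only trivial units if and only if $(X,r)$ is a multipermutation solution.
\end{theorem}
\begin{proof}
One implication follows from Theorem~\ref{known} and
Proposition~\ref{higman}. Suppose that $(X,r)$ is not a multipermutation
solution. By Theorem~\ref{known}, the chain $\GG^{(i)}$ stabilizes at a
normal subgroup $E\neq1$ of $\GG$, and $E=E*\GG$. It is enough to find an
abelian subgroup $H$ of $E$ that is generated by at most two elements and
has the same orbits as $E$. Indeed, then $1\neq H\subseteq E=E*\GG=H*\GG$,
and Theorem~\ref{brace} applies.

Since $\GG$ is transitive, the orbits of $E$ have a common size, which is
$p$ or $p^2$. Hence a Sylow $p$-subgroup $S$ of $E$ is transitive on each
of them.

Suppose that the size is $p^2$. Let $s$ be a central element of order $p$
in $S$. It has $p$ cycles of length $p$, and $S$ permutes them
transitively. So some $t\in S$ permutes them cyclically, and we take
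$H=\langle s,t\rangle$.

Suppose that the size is $p$. On each of the $p$ orbits, $S$ induces a
cyclic group of order $p$. The kernels of these $p$ actions have index $p$
in $S$, so their union has at most $p(|S|/p-1)+1<|S|$ elements. We take
$H=\langle s\rangle$, with $s\in S$ outside this union.
\end{proof}

We can now determine the cardinalities in which non-trivial units occur.

\begin{theorem}\label{sizes}
Let $N$ be a positive integer and let $K$ be an admissible field. There is
an indecomposable solution $(X,r)$ of the YBE with $|X|=N$ such that
$K[G(X,r)]$ has non-trivial units if and only if $N$ is not square-free.
\end{theorem}
\begin{proof}
If $N$ is square-free, there is no such solution, by Theorem~\ref{known}
and Proposition~\ref{higman}.

Let $N=p^2m$, with $p$ prime. We use the product of a cyclic permutation
solution with one of the solutions of cardinality $p^2$ of Ced\'o and
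Okni\'nski \cite{CO1}. Put $X=\Z/p\Z\times\Z/p\Z\times\Z/m\Z$. Let
$\delta\colon\Z/p\Z\to\Z/p\Z$ take the value $1$ at $0$ and the value $0$
elsewhere. Define permutations of $X$ by
$$
\tau_{(i,j,e)}(i',j',e')=(i'+j,\ j'+\delta(i'-i),\ e'+1).
$$
For $z=(i,j,e)$ and $w=(i',j',e')$, the permutation
$\tau_{\tau_z(w)}\tau_z$ maps $(i'',j'',e'')$ to
$$
\big(i''+j+j'+\delta(i'-i),\ j''+\delta(i''-i)+\delta(i''-i'),\ e''+2\big),
$$
which is symmetric in $z$ and $w$. Hence the permutations
$\sigma_z=\tau_z^{-1}$ satisfy
$\sigma_z\sigma_{\sigma_z^{-1}(w)}=\sigma_w\sigma_{\sigma_w^{-1}(z)}$.
Since $X$ is finite, this implies that
$r(z,w)=(\sigma_z(w),\sigma^{-1}_{\sigma_z(w)}(z))$ defines a solution of
the YBE \cite{Rump1}.

Consider the following elements of $D(X,r)$:
$$
s=\tau_{(0,1,0)}\tau_{(0,0,0)}^{-1},\qquad
t=\tau_{(0,0,0)}^{-p}\prod_{i\in\Z/p\Z}\tau_{(i,0,0)}.
$$
They are the translations of $X$ by $(1,0,0)$ and by $(0,1,0)$,
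respectively. So the orbits of the abelian group $H=\langle s,t\rangle$
are the sets $(\Z/p\Z)^2\times\{e\}$. Every $\tau_z$ permutes these sets
cyclically, hence $(X,r)$ is indecomposable. Since $\sigma_{(i,j,e)}$ does
not depend on $e$, (\ref{star}) and (\ref{dis}) give
$H*\GG=D(X,r)\supseteq H$. Now Theorem~\ref{brace} applies, with $k=p$.
\end{proof}

\begin{remark}
{\rm Let $G_p$ be the structure group of this solution for $m=1$. Its
permutation group lies in the wreath product $C_p\wr C_p$, so $G_p$ has an
abelian normal subgroup of $p$-power index. Suppose that a group $\Gamma$
embeds in $G_p$ and in $G_q$, for distinct primes $p$ and $q$. Then
$\Gamma$ has two abelian normal subgroups of coprime indices. Their product
is $\Gamma$, so their intersection is central. By Schur's theorem, the
derived subgroup of $\Gamma$ is finite, hence trivial.

Thus a non-abelian group embeds in at most one $G_p$, and no finite list of
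subgroups accounts for all these counterexamples. Moreover, $P$ does not
embed in $G_p$ for odd $p$. Indeed, if $e=|\GG|$ is odd and
$hch^{-1}=c^{-1}$, then $h^e$ both inverts and centralizes $c^e$, so
$c=1$.}
\end{remark}

We finish this section with the question raised in \cite{Dietzel}.

\begin{proposition}\label{eight}
Let $(X,r)$ be one of the eight solutions of cardinality $8$ listed in
\cite{ALV,Dietzel} that are not multipermutation solutions and whose
structure groups do not contain $P$. Then $K[G(X,r)]$ has non-trivial
units for every $4$-admissible field $K$.
\end{proposition}
\begin{proof}
Number the solutions in the table of \cite{Dietzel} from left to right and
from top to bottom. For each one we list three of its permutations
$\sigma_i$ and two elements $s,t\in D(X,r)$. Permutations are composed from
right to left.
{\small
$$
\begin{array}{c|l}
1&\sigma_1=(3745),\ \sigma_3=(1826),\ \sigma_5=(13872465)\\
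 &s=\sigma_1\sigma_3^{-1}=(1628)(3745),\quad t=\sigma_5\sigma_1^{-1}=(13)(24)(56)(78)\\ \hline
2&\sigma_1=(3745)(68),\ \sigma_3=(1826)(57),\ \sigma_5=(1465)(2387)\\
 &s=\sigma_5\sigma_1^{-1}=(1423)(5678),\quad t=\sigma_1\sigma_3^{-1}=(18)(26)(37)(45)\\ \hline
3&\sigma_1=(12)(4675),\ \sigma_3=(1435)(2786),\ \sigma_5=(1823)(56)\\
 &s=\sigma_3\sigma_1^{-1}=(1724)(3586),\quad t=\sigma_1\sigma_5^{-1}=(13)(28)(46)(57)\\ \hline
4&\sigma_1=(12)(35)(4867),\ \sigma_3=(16582437),\ \sigma_7=(1325)(46)(78)\\
 &s=\sigma_1\sigma_7^{-1}=(1325)(4768),\quad t=\sigma_3\sigma_1^{-1}=(14)(26)(38)(57)\\ \hline
5&\sigma_1=(12)(78),\ \sigma_2=(1584)(2673),\ \sigma_3=(34)(56)\\
 &s=\sigma_2\sigma_1^{-1}=(1674)(2583),\quad t=\sigma_1\sigma_3^{-1}=(12)(34)(56)(78)\\ \hline
6&\sigma_1=(12)(35)(46)(78),\ \sigma_2=(1324)(5867),\ \sigma_3=(17)(28)(34)(56)\\
 &s=\sigma_2\sigma_1^{-1}=(1476)(2385),\quad t=\sigma_1\sigma_3^{-1}=(18)(27)(36)(45)\\ \hline
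7&\sigma_1=(13687542),\ \sigma_2=(17)(2583)(46),\ \sigma_4=(1476)(28)(35)\\
 &s=\sigma_2\sigma_4^{-1}=(1476)(2385),\quad t=\sigma_1\sigma_2^{-1}=(15)(26)(37)(48)\\ \hline
8&\sigma_1=(1652),\ \sigma_2=(17645328),\ \sigma_3=(3874)\\
 &s=\sigma_1\sigma_3^{-1}=(1652)(3478),\quad t=\sigma_2\sigma_1^{-1}=(18)(23)(45)(67)
\end{array}
$$}
In each case $tst^{-1}=s^{\pm1}$, and $t$ interchanges the two orbits of
$s$. So $H=\langle s\rangle\langle t\rangle$ is a transitive subgroup of
$D(X,r)=H*\GG$, and Theorem~\ref{brace} applies with $k=4$. To obtain an
explicit unit, replace each $\sigma_i$ by the $i$-th generator of $G(X,r)$
in the expressions for $s$ and $t$. The resulting elements $a,b$ lie in
$I_H$, so they form a $4$-linked pair, and the unit is given by
(\ref{unit}).
\end{proof}

\section{Bieberbach groups with fixed holonomy group}\label{bieberbach}

The group $G(X,r)$ is a Bieberbach group with holonomy group $\GG(X,r)$;
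see \cite{ALV}. In this section we consider arbitrary Bieberbach groups,
and we determine which holonomy groups allow non-trivial units.

\begin{proposition}\label{bicyclic}
Let $\Gamma\neq1$ be a torsion-free group with finite abelianization.
Suppose that $\Gamma$ has an abelian normal subgroup $L$ such that
$H=\Gamma/L$ is a product of two finite cyclic subgroups. Then $K[\Gamma]$
has non-trivial units for every admissible field $K$.
\end{proposition}
\begin{proof}
The transfer $\Gamma\to L$ is trivial, since $L$ is torsion-free and the
abelianization of $\Gamma$ is finite. Its restriction to $L$ is $N_H$.
Choose $a,b\in\Gamma$ with $H=\langle aL\rangle\langle bL\rangle$. They are
not both trivial, because $\Gamma$ is not abelian. By Lemma~\ref{norm}, the
pair $(a,b)$ is $|H|$-linked, and Theorem~\ref{main} applies.
\end{proof}

\begin{theorem}\label{metacyclic}
Let $G$ be a Bieberbach group with metacyclic holonomy group, and let $K$
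be an admissible field. Then $K[G]$ has only trivial units if and only if
$G$ is poly-$\Z$.
\end{theorem}
\begin{proof}
By Proposition~\ref{higman}, we may assume that $G$ is not poly-$\Z$. All
subgroups of $G$ are finitely generated. If every non-trivial subgroup
mapped onto $\Z$, then $G$ would be poly-$\Z$, by induction on the Hirsch
length. So $G$ has a subgroup $\Gamma\neq1$ with finite abelianization. If
$G/L$ is the holonomy group, then $\Gamma/(\Gamma\cap L)$ is metacyclic,
hence a product of two cyclic subgroups. By Proposition~\ref{bicyclic},
$K[\Gamma]\subseteq K[G]$ has non-trivial units.
\end{proof}

To reach an arbitrary finite group, we need to enlarge the holonomy group.

\begin{lemma}\label{embed}
Let $\Gamma$ be a Bieberbach group whose holonomy group $\Gamma/L$ is a
subgroup of a finite group $H$. Then $\Gamma$ embeds in a Bieberbach group
with holonomy group $H$.
\end{lemma}
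\begin{proof}
Let $F$ be a free group of finite rank that maps onto $H$. Let $\Phi$ be
the free product of $\Gamma$ and $F$, let $\pi\colon\Phi\to H$ be the
induced epimorphism, and put $R=\ker\pi$. Let $R_0$ be the intersection of
the kernels of all homomorphisms $R\to\Z$. Then $R_0$ is normal in $\Phi$,
and $R/R_0$ is free abelian of finite rank. By the Kurosh subgroup theorem,
$L=\Gamma\cap R$ is a free factor of $R$. So every homomorphism $L\to\Z$
extends to $R$. It follows that $\Gamma\cap R_0=1$, and $\Gamma$ embeds in
$\Phi/R_0$.

We claim that $\Phi/R_0$ is torsion-free. Otherwise it has an element
$wR_0$ of prime order $q$. Then $w\notin R$, so
$C=\langle\pi(w)\rangle$ has order $q$. Let
$\varepsilon\colon\pi^{-1}(C)\to C\cong\Z/q\Z$ be the restriction of $\pi$.
We show that $\varepsilon$ lifts to a homomorphism to $\Z$.

By the Kurosh theorem, $\pi^{-1}(C)$ is the free product of a free group
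and of groups $\Delta$ conjugate to subgroups of $\Gamma$. It is enough to
lift $\varepsilon$ on each $\Delta$ on which it is not trivial. For such a
$\Delta$, the subgroup $\Delta\cap R$ is abelian, torsion-free and normal
of index $q$. The transfer $\Delta\to\Delta\cap R$ sends each
$d\in\Delta\setminus R$ to $d^q\neq1$. So every such $d$ has infinite order
in the abelianization of $\Delta$. Hence $\varepsilon|_\Delta$ factors
through the abelianization modulo its torsion subgroup. This quotient is
free abelian, and therefore $\varepsilon|_\Delta$ lifts.

A lift $\pi^{-1}(C)\to\Z$ of $\varepsilon$ vanishes on $R_0$ and does not
vanish on $w$. This contradicts $w^q\in R_0$, and the claim follows.

Finally, let $\Phi/R_0$ act on the additive group $\Z[H]$ by left
multiplication through $\pi$, and put $G=\Z[H]\rtimes(\Phi/R_0)$. This
group is finitely generated and torsion-free, and it contains $\Gamma$. The
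subgroup $\Z[H]\times R/R_0$ is abelian and normal, with quotient $H$. It
is self-centralizing because $H$ acts faithfully on $\Z[H]$.
\end{proof}

\begin{theorem}\label{holonomy}
Let $H$ be a finite group and let $K$ be an admissible field. The following
are equivalent:
\begin{itemize}
\item[(i)] $K[G]$ has only trivial units for every Bieberbach group $G$ with
holonomy group $H$.
\item[(ii)] All the Sylow subgroups of $H$ are cyclic.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem~\ref{flat}(ii) and Proposition~\ref{higman}, (ii) implies (i).

Suppose that $H$ has a non-cyclic Sylow $p$-subgroup. A finite $p$-group
with no subgroup $C_p\times C_p$ is cyclic or generalized quaternion. So
$H$ has a subgroup $H_1$ isomorphic to $C_p\times C_p$ or to the quaternion
group of order $8$. In both cases $H_1$ is a product of two cyclic
subgroups. By Theorem~\ref{flat}(i), $H_1$ is the holonomy group of a
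Bieberbach group $\Gamma$ with finite abelianization. By
Proposition~\ref{bicyclic}, $K[\Gamma]$ has non-trivial units. By
Lemma~\ref{embed}, $\Gamma$ embeds in a Bieberbach group with holonomy
group $H$, so (i) fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALV} E. Acri, R. Lutowski and L. Vendramin, Retractability of
solutions to the Yang-Baxter equation and $p$-nilpotency of skew braces,
Internat. J. Algebra Comput. 30 (2020), 91--115.

\bibitem{BC} D. Bachiller and F. Ced\'o, A family of solutions of the
Yang-Baxter equation, J. Algebra 412 (2014), 218--229.

\bibitem{BCJ} D. Bachiller, F. Ced\'o and E. Jespers, Solutions of the
Yang-Baxter equation associated with a left brace, J. Algebra 463 (2016),
80--102.

\bibitem{BCV} D. Bachiller, F. Ced\'o and L. Vendramin, A characterization
of finite multipermutation solutions of the Yang-Baxter equation, Publ.
Mat. 62 (2018), 641--649.

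\bibitem{BM} L. Bartholdi and R. Mikhailov, Twisted-unitary units in the
integral group ring of the Promislow group, arXiv:2612.05945.

\bibitem{Baxter} R. J. Baxter, Partition function of the eight-vertex
lattice model, Ann. Physics 70 (1972), 193--228.

\bibitem{CJO} F. Ced\'o, E. Jespers and J. Okni\'nski, Braces and the
Yang-Baxter equation, Comm. Math. Phys. 327 (2014), 101--116.

\bibitem{CJR} F. Ced\'o, E. Jespers and \'A. del R\'{\i}o, Involutive
Yang-Baxter groups, Trans. Amer. Math. Soc. 362 (2010), 2541--2558.

\bibitem{CO1} F. Ced\'o and J. Okni\'nski, Constructing finite simple
solutions of the Yang-Baxter equation, Adv. Math. 391 (2021), 107968.

\bibitem{CO2} F. Ced\'o and J. Okni\'nski, Indecomposable solutions of the
Yang-Baxter equation of square-free cardinality, Adv. Math. 430 (2023),
109221.

\bibitem{CP} D. A. Craven and P. Pappas, On the unit conjecture for
supersoluble group algebras, J. Algebra 394 (2013), 310--356.

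\bibitem{Dietzel} C. Dietzel, Structure groups of solutions to the
Yang-Baxter equation without the unique product property,
arXiv:2611.36590.

\bibitem{DPT} C. Dietzel, S. Properzi and S. Trappeniers, Indecomposable
involutive set-theoretical solutions to the Yang-Baxter equation of size
$p^2$, Comm. Algebra 53 (2025).

\bibitem{Drinfeld} V. G. Drinfeld, On some unsolved problems in quantum
group theory, in: Quantum Groups, Lecture Notes in Math. 1510, Springer,
1992, 1--8.

\bibitem{ESS} P. Etingof, T. Schedler and A. Soloviev, Set-theoretical
solutions to the quantum Yang-Baxter equation, Duke Math. J. 100 (1999),
169--209.

\bibitem{Gardam1} G. Gardam, A counterexample to the unit conjecture for
group rings, Ann. of Math. (2) 194 (2021), 967--979.

\bibitem{Gardam2} G. Gardam, Non-trivial units of complex group rings,
arXiv:2312.05240.

\bibitem{GI1} T. Gateva-Ivanova, Set-theoretic solutions of the Yang-Baxter
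equation, braces and symmetric groups, Adv. Math. 338 (2018), 649--701.

\bibitem{GI2} T. Gateva-Ivanova, The braided group of a square-free solution
of the Yang-Baxter equation and its group algebra, arXiv:1902.00962.

\bibitem{GIVdB} T. Gateva-Ivanova and M. Van den Bergh, Semigroups of
$I$-type, J. Algebra 206 (1998), 97--112.

\bibitem{Higman} G. Higman, The units of group-rings, Proc. London Math.
Soc. (2) 46 (1940), 231--248.

\bibitem{HS} H. Hiller and C.-H. Sah, Holonomy of flat manifolds with
$b_1=0$, Quart. J. Math. Oxford (2) 37 (1986), 177--187.

\bibitem{JO1} E. Jespers and J. Okni\'nski, Monoids and groups of $I$-type,
Algebr. Represent. Theory 8 (2005), 709--729.

\bibitem{JO2} E. Jespers and J. Okni\'nski, Noetherian Semigroup Algebras,
Springer, 2007.

\bibitem{KR} S. Kionke and J. Raimbault, On geometric aspects of diffuse
groups, Doc. Math. 21 (2016), 873--915.

\bibitem{Murray} A. G. Murray, More counterexamples to the unit conjecture
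for group rings, arXiv:2106.02147.

\bibitem{OA} C. O'Neill and Astra, The unit conjecture fails for integral
group rings, preprint, November 2026,
\texttt{charlesponeill.com/maths-releases/promislow-units}.

\bibitem{Passman} D. S. Passman, The Algebraic Structure of Group Rings,
Wiley, 1977.

\bibitem{Rump1} W. Rump, A decomposition theorem for square-free unitary
solutions of the quantum Yang-Baxter equation, Adv. Math. 193 (2005),
40--55.

\bibitem{Rump2} W. Rump, Braces, radical rings, and the quantum Yang-Baxter
equation, J. Algebra 307 (2007), 153--170.

\bibitem{Vendramin} L. Vendramin, Skew braces: a brief survey,
arXiv:2311.07112.

\bibitem{Yang} C. N. Yang, Some exact results for the many-body problem in
one dimension with repulsive delta-function interaction, Phys. Rev. Lett.
19 (1967), 1312--1315.

\end{thebibliography}

\end{document}
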